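\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\E{\mathrm{E}}
\def\F{\mathcal{F}}
\def\one{\mathbf{1}}
\def\utau{\underline{\tau}}

\begin{document}
\title{The Stationarity Region and Likelihood Inference for Observation-Driven Exponential Family Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time series whose observations follow a one-parameter exponential family with a recursively updated conditional mean. For the recursion $X_t=\delta+\alpha X_{t-1}+\beta Y_{t-1}$, the region of strict stationarity is governed by the variance function $V$ of the family, and it can be much larger than the contraction region $\alpha+\beta<1$. The contraction condition is necessary whenever $\int^\infty dx/V(x)=\infty$. If this integral is finite and $V$ is regular, the unit root $\alpha+\beta=1$ is stationary. If $V$ grows quadratically, the region is cut out by a Lyapunov exponent. This gives necessary and sufficient conditions for the Poisson, negative binomial, Tweedie and inverse Gaussian families, among others. On the whole region, and for nonlinear recursions that contract only in the lagged mean, the observations are absolutely regular and the maximum likelihood estimator is strongly consistent, with no moment assumption. When the exponent is negative, the mixing rate is geometric and, for regular $V$, the estimator in linear and spline models is asymptotically normal, even if the observations have infinite mean.

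\medskip
\noindent{\small\textbf{Keywords:} Absolute regularity; Lyapunov exponent; One-parameter exponential family; Strict stationarity; Time series of counts; Variance function}
\end{abstract}

\section{Introduction}

Counts and durations recorded over time are often described by observation-driven models, in which the law of $Y_t$ given the past is indexed by a conditional mean $X_t$ computed from earlier observations. The basic example is the INGARCH recursion $X_t=\delta+\alpha X_{t-1}+\beta Y_{t-1}$, studied in the Poisson case by \citet{Ferland}, \citet{Fokianos} and \citet{Neumann}. \citet{DL} allowed any one-parameter exponential family and any contracting recursion. They established stationarity, mixing and, under moment conditions, consistency and asymptotic normality of the maximum likelihood estimator (MLE). In the linear case their contraction condition is $\alpha+\beta<1$. This is the condition for a finite mean, and it need not be the condition for stationarity. The distinction matters in practice: the geometric models that they fit to return times of extreme events have estimates on the line $\alpha+\beta=1$.

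Later work has weakened the contraction in several ways. \citet{DDM} and \citet{DRS} gave general criteria for ergodicity and consistency. \citet{DN} required contraction only in the lagged mean, together with a linear drift condition and a total variation condition on the family, and obtained the mixing rate $\rho^{\sqrt n}$. \citet{DNT} extended this approach to covariates and general drift functions, and \citet{DLN} obtained geometric rates under contraction in other metrics. \citet{AhmadFrancq} and \citet{AknoucheFrancq} developed quasi-likelihood inference for models with finite mean. For the Poisson model, \citet{Michel} showed that a unit root is not stationary. The closest recent work is \citet{LuZhu}, who found the exact stationarity region of softplus recursions and proved geometric mixing below the unit root. Their families have variance proportional to the mean, which excludes the negative binomial with fixed size, and their stationary unit roots come from a negative intercept. A complete theory is available for the gamma family, where the model is a GARCH recursion with iid multiplicative errors; see \citet{Nelson}, \citet{BHK} and \citet{FZ04,FZ06}. The negative binomial model with $\alpha=0$ is a branching process with immigration in a random environment, for which see \citet{Key}. We know of no earlier description of the stationarity region for general exponential families.

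In this paper we determine that region from the variance function and extend the theory of Davis and Liu to it. Two elementary facts replace the iid errors of GARCH theory. First, the deviance of one observation has a bounded mean, uniformly over all exponential families and all parameter values. This gives a universal obstruction to stationarity, supplies a drift function, and makes the domination condition in the consistency proof of \citet{Wald} automatic. Second, the Laplace transform solves a differential equation driven by the variance function, so that any family can be compared with a gamma family. Our treatment of the critical cases follows the ideas of \citet{Lamperti}. The stationary unit roots found here are a discrete-time counterpart of the volatility-induced stationarity of diffusions described by \citet{Conley}.

Section 2 sets out the model and gives the results on stationarity and mixing. Section 3 treats the MLE, and Section 4 works out linear and nonlinear examples. The facts about exponential families are collected in Appendix A, and the proofs are in Appendix B.

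\section{Model formulation and stability properties}

\subsection{One-parameter exponential family}

Let $\mu$ be a $\sigma$-finite measure on $[0,\infty)$ and consider the $\mu$-densities
\[
p(y|\eta)=\exp\{\eta y-A(\eta)\},\qquad \eta<\eta_+,
\]
where $(-\infty,\eta_+)$ is the interior of the natural parameter space. The mean is $B(\eta)=A'(\eta)$, and we assume throughout that the range of $B$ is $(0,\infty)$. This leaves out bounded families such as the binomial, for which the existence of a stationary solution is not in question. Write $\eta(x)=B^{-1}(x)$, let $P_x$ be the member with mean $x$, and let $V(x)=B'(\eta(x))$ be its variance. Since $\eta'=1/V$,
\begin{equation}\label{eq:int}
\int_1^\infty\frac{dx}{V(x)}=\eta_+-\eta(1).
\end{equation}
Thus the integral diverges exactly when $P_x$ has exponential moments of all orders. Some of our results use the following regularity condition, and we say so each time.
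\begin{enumerate}
\item[(V)] $\sup_{x\ge1}x|V'(x)|/V(x)<\infty$.
\end{enumerate}
It holds for all polynomial and all power variance functions.

\subsection{Model formulation}

Let $S=[x_*,\infty)$ with $x_*>0$, and let $g:S\times[0,\infty)\to S$ be measurable. With $\F_t=\sigma\{X_1,Y_1,\ldots,Y_t\}$, the model is
\begin{equation}\label{eq:model}
Y_t|\F_{t-1}\sim P_{X_t},\qquad X_{t+1}=g(X_t,Y_t).
\end{equation}
We write $Q$ for the kernel of the Markov chain $\{X_t\}$ and $\E_x$ for expectation given $X_1=x$. The model has a \emph{stationary solution} if $Q$ has an invariant probability. Stationary solutions are indexed by $\mathbb Z$, and $\F_t$ then contains the whole past. The linear model is the case $S=[\delta,\infty)$ and
\begin{equation}\label{eq:linear}
g(x,y)=\delta+\alpha x+\beta y,\qquad \delta>0,\quad 0\le\alpha<1,\quad\beta>0.
\end{equation}
Nothing is lost by taking $\alpha<1$, because $X_{t+1}\ge X_t+\delta$ when $\alpha\ge1$. For nonlinear models we use two conditions.
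\begin{enumerate}
\item[(C1)] $|g(x,y)-g(x',y)|\le a|x-x'|$ for some $a\in(0,1)$ and all $x,x',y$.
\item[(C2)] $g(x,y)\le\delta+\alpha x+\beta y$ for all $x,y$, with $(\delta,\alpha,\beta)$ as in (\ref{eq:linear}).
\end{enumerate}
The contraction condition of \citet{DL} implies (C1), and (C2) with $\alpha+\beta<1$. The lower bound $x_*$ is part of their assumptions for inference. We require neither continuity nor monotonicity of $g$ in $y$.

\subsection{Strict stationarity}

For $0<\tau<\infty$ let $G_\tau$ be gamma distributed with mean $1$ and variance $\tau$, and put $G_0=1$ and $G_\infty=0$. Define
\[
\gamma(\tau)=\E\log(\alpha+\beta G_\tau),\qquad \utau=\liminf_{x\to\infty}\frac{V(x)}{x^2}.
\]
The function $\gamma$ decreases continuously and strictly from $\gamma(0)=\log(\alpha+\beta)$ to $\gamma(\infty)=\log\alpha$; see Appendix A. The gamma law appears because it is the large-mean limit of families with asymptotically quadratic variance function \citep{JMT}.

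\begin{thm}\label{thm:region}
Consider the linear model (\ref{eq:linear}).
\begin{enumerate}
\item[(a)] If $\gamma(\utau)<0$, and in particular if $\alpha+\beta<1$, there is a stationary solution.
\item[(b)] If $\alpha+\beta\ge1$ and $\int_1^\infty dx/V(x)=\infty$, there is no stationary solution.
\item[(c)] If $\alpha+\beta=1$, $\int_1^\infty dx/V(x)<\infty$ and (V) holds, there is a stationary solution.
\item[(d)] If $V(x)/x^2\le\tau+o(1/\log x)$ as $x\to\infty$, for some $\tau\in(0,\infty)$ with $\gamma(\tau)\ge0$, there is no stationary solution.
\end{enumerate}
\end{thm}

Parts (a) and (b) settle every family with $\eta_+=\infty$, however irregular. Condition (V) cannot simply be dropped from (c), as Example \ref{ex:lacunary} shows. When $V(x)/x^2$ has a limit, the four parts combine into one criterion, with (d) applied to a small positive $\tau$ if the limit is $0$ and $\alpha+\beta>1$.

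\begin{cor}\label{cor:iff}
Assume (V) and $V(x)/x^2\to\tau\in[0,\infty]$, with error $o(1/\log x)$ if $0<\tau<\infty$. The linear model has a stationary solution if and only if
\[
\E\log(\alpha+\beta G_\tau)<0,\qquad\text{or}\qquad \alpha+\beta=1\ \text{ and }\ \int_1^\infty\frac{dx}{V(x)}<\infty .
\]
\end{cor}

\begin{remark}
For $\alpha+\beta>1$, Theorem \ref{thm:region} does not decide the families with $\eta_+<\infty$ for which $V(x)/x^2$ oscillates across the root of $\gamma$, or approaches it from above with an error that is not $o(1/\log x)$.
\end{remark}

\subsection{Ergodicity}

With $\|\cdot\|$ the total variation distance, the coefficients of absolute regularity of a stationary solution are
\[
\beta_Y(n)=\E\big\|\mathcal L(Y_n,Y_{n+1},\ldots|Y_0,Y_{-1},\ldots)-\mathcal L(Y_n,Y_{n+1},\ldots)\big\|.
\]

\begin{thm}\label{thm:mixing}
Assume (C1) and (C2), and that the linear model with the parameters $(\delta,\alpha,\beta)$ of (C2) has a stationary solution.
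\begin{enumerate}
\item[(a)] Model (\ref{eq:model}) has a unique stationary distribution. In the stationary solution, $X_t$ is a measurable function of $(Y_{t-1},Y_{t-2},\ldots)$ and $\beta_Y(n)\to0$. Hence $\{(X_t,Y_t)\}$ is ergodic.
\item[(b)] If $\gamma(\utau)<0$, then $\E Y_t^q<\infty$ for some $q>0$, and $\beta_Y(n)\le C\rho^n$ for some $C<\infty$ and $\rho<1$.
\item[(c)] In the linear model with $\alpha+\beta=1$ and $V(x)=o(x^2)$, the coefficients $\beta_Y(n)$ do not decay geometrically.
\end{enumerate}
\end{thm}

Parts (a) and (b) put no condition on the family, which may be discrete, continuous or mixed. Already for $\alpha+\beta<1$, part (b) replaces the rate $\rho^{\sqrt n}$ of \citet{DN} by a geometric one for the present first-order models, and it does without their total variation condition. Unlike the rate of \citet{DL} under full contraction, our $\rho$ is not explicit. In the setting of Corollary \ref{cor:iff}, parts (b) and (c) show that the linear model is geometrically mixing if and only if $\gamma(\tau)<0$.

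\section{Likelihood inference}

Let $\{g_\theta\}$ be indexed by a compact subset $\Theta$ of a Euclidean space, and let $Y_1,\ldots,Y_n$ come from the stationary solution at $\theta_0\in\Theta$. Fix any $\tilde x\in S$, and set $\tilde X_1(\theta)=\tilde x$ and $\tilde X_{t+1}(\theta)=g_\theta(\tilde X_t(\theta),Y_t)$. The MLE $\hat\theta_n$ is a measurable maximizer over $\Theta$ of
\[
\tilde l_n(\theta)=\sum_{t=1}^n\log p\big(Y_t|\eta(\tilde X_t(\theta))\big).
\]
Let $X_t(\theta)$ be the same recursion started in the infinite past; its existence is shown in Appendix B.4. We assume the following.
\begin{enumerate}
\item[(A1)] Every $g_\theta$ maps into $S$ and satisfies (C1) with the same $a$. The map $\theta\mapsto g_\theta(x,y)$ is continuous, and $\sup_\theta g_\theta(x_*,y)\le C(1+y)$.
\item[(A2)] $g_{\theta_0}$ satisfies the hypotheses of Theorem \ref{thm:mixing}.
\item[(A3)] If $X_t(\theta)=X_t(\theta_0)$ almost surely, then $\theta=\theta_0$.
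\end{enumerate}

\begin{thm}\label{thm:consistency}
Under (A1)--(A3), $\hat\theta_n\to\theta_0$ almost surely.
\end{thm}

Compared with Theorem 1 of \citet{DL}, the contraction in $y$, the monotonicity of $g$ and the integrability of $Y_1\sup_\theta\eta(X_1(\theta))$ have all been removed. Not even $\E\log^+Y_t<\infty$ is assumed.

For the limit distribution we consider the recursions
\begin{equation}\label{eq:additive}
g_\theta(x,y)=\delta+\alpha x+\sum_{k=1}^d\beta_k\phi_k(y),\qquad\theta=(\delta,\alpha,\beta_1,\ldots,\beta_d)^\top,
\end{equation}
which include the linear and spline models of Davis and Liu. The known measurable functions $\phi_k$ satisfy $0\le\phi_k(y)\le C(1+y)$, and $1,\phi_1,\ldots,\phi_d$ are linearly independent modulo $\mu$-null sets. We take $\Theta\subset(0,\infty)\times[0,1)\times[0,\infty)^d$ and $x_*=\min_\Theta\delta$, and we assume that $\theta_0$ is an interior point of $\Theta$. Let $\beta>0$ be such that $\sum_k\beta_{k,0}\phi_k(y)-\beta y$ is bounded above, and compute $\gamma$ from $(\alpha_0,\beta)$. With $\dot X_t=\partial X_t(\theta_0)/\partial\theta$, put
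\[
\Omega=\E\big\{\dot X_t\dot X_t^\top/V(X_t)\big\}.
\]

\begin{thm}\label{thm:normal}
For model (\ref{eq:additive}), assume (V) and one of the following:
\begin{enumerate}
\item[(i)] $\gamma(\utau)<0$;
\item[(ii)] $\alpha_0+\beta=1$, and $\liminf_{x\to\infty}V(x)/x^p>0$ for some $p>3/2$.
\end{enumerate}
Then $\hat\theta_n$ is strongly consistent, $\Omega$ is finite and positive definite, and
\[
\sqrt n(\hat\theta_n-\theta_0)\stackrel{\mathcal L}{\longrightarrow}N(0,\Omega^{-1}).
\]
The exponent $3/2$ is sharp. In a stationary linear model with $\alpha_0+\beta_0=1$, $\alpha_0>0$ and $V(x)=O(x^{3/2})$, the matrix $\Omega$ is not finite.
\end{thm}

The two moment conditions (L1) and (L2) of Davis and Liu, which concern the unknown stationary law, are thus replaced by (V), which can be read off the family. The parameter set may contain nonstationary points. We do not obtain the limit law when $\Omega$ is infinite, and we do not treat asymptotic normality outside the class (\ref{eq:additive}).

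\section{Examples}

\subsection{Linear dynamic models}

For the linear model, (A1) holds on every $\Theta$ as above, and (A3) holds because $\beta_0>0$; see Appendix B.5. The MLE is therefore consistent for every family, whenever a stationary solution exists. Corollary \ref{cor:iff} gives the following exact regions, in which $\alpha<1$ is understood.

\begin{center}
\begin{tabular}{lll}
\hline
Family & $V(x)$ & Stationary if and only if\\
\hline
Poisson & $x$ & $\alpha+\beta<1$\\
Tweedie, $1<p<2$ & $cx^p$ & $\alpha+\beta\le1$\\
Negative binomial, size $r$ & $x+x^2/r$ & $\E\log(\alpha+\beta G_{1/r})<0$\\
Gamma, shape $\kappa$ & $x^2/\kappa$ & $\E\log(\alpha+\beta G_{1/\kappa})<0$\\
Inverse Gaussian & $cx^3$ & always\\
Generalized Poisson (Abel family) & $x(1+cx)^2$ & always\\
\hline
\end{tabular}
\end{center}

In all these families the MLE is asymptotically normal at every interior point of $\Theta$ that has a stationary solution. The only exception is the Tweedie unit root with $p\le3/2$, where the information is infinite.

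\begin{example}
For the negative binomial model, Davis and Liu obtained stationarity for $\alpha+\beta<1$, and asymptotic normality for $(\alpha+\beta)^2+\beta^2/r<1$. Stationarity, geometric mixing and asymptotic normality in fact hold under the single condition $\E\log(\alpha+\beta G_{1/r})<0$, which is also necessary for stationarity. In the geometric case $r=1$ with $\alpha=0$, the condition reads $\beta<\exp(0.5772\ldots)\approx1.78$. The line $\alpha+\beta=1$, on which $\E Y_t=\infty$, lies inside the region. The hypothesis $\alpha+\beta=1$ can therefore be tested by an ordinary Wald statistic.
\end{example}

\begin{example}\label{ex:lacunary}
Let $y_0=0$ and $y_k=2^k$ for $k\ge1$. Let $\mu$ have masses $h_k$ at the points $y_k$, where $h_0=h_1=1$ and $h_{k+1}=h_k\exp(2^k/k)$. Then $\eta_+=0$, so the integral (\ref{eq:int}) is finite. Nevertheless the unit root model $X_{t+1}=1+Y_t$ has no stationary solution. The proof is in Appendix B.6.
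\end{example}

\subsection{Nonlinear dynamic models}

The spline model of Davis and Liu with known knots $0=\xi_0<\xi_1<\cdots<\xi_{d-1}<\xi_d=\infty$ is a linear reparametrization of (\ref{eq:additive}) with
\[
\phi_k(y)=\min\{(y-\xi_{k-1})^+,\ \xi_k-\xi_{k-1}\}.
\]
Here $\beta_k$ is the slope on the $k$th segment. The independence condition holds, for instance, for support $\{0,1,2,\ldots\}$ and integer knots. Davis and Liu require $\alpha+\beta_k<1$ for every $k$. In Theorems \ref{thm:mixing}--\ref{thm:normal} we may take $\beta=\beta_{d,0}$, so only the last slope is restricted, and $\gamma(\utau)<0$ suffices. For geometric observations, the constraint that is attained by their fitted return time models is therefore needed neither for stationarity nor for inference. Threshold terms such as $\phi_k(y)=\one\{y>\xi\}$ are covered in the same way.

\appendix
\setcounter{section}{1}\setcounter{equation}{0}
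\section*{Appendix A. Properties of the exponential family}

The family has monotone likelihood ratio, so $P_x$ is stochastically increasing in $x$. For $v,x>0$ and $y\ge0$ define
\[
\Lambda(y;v,x)=\log\frac{p(y|\eta(v))}{p(y|\eta(x))}=\int_x^v\frac{y-u}{V(u)}\,du,\qquad
D(y,x)=\sup_{v>0}\Lambda(y;v,x)=\int_x^y\frac{y-u}{V(u)}\,du .
\]
The function $D(\cdot,x)$ is convex and has its minimum $0$ at $x$. For $Y\sim P_x$ we have $\E_x\Lambda(Y;v,x)=-D(x,v)$, so $D(x,v)$ is the Kullback--Leibler divergence. It satisfies $D(x,v)\le|x-v|\,|\eta(x)-\eta(v)|$.

\begin{lemma}\label{lem:dev}
For every $x>0$, $\E_xD(Y,x)\le2$. Consequently, if $F$ is a function on $[0,\infty)$ with locally absolutely continuous derivative and $0\le F''\le1/V$, and if $0\le b\le1$, then $\E_xF(x+b(Y-x))\le F(x)+2$.
\end{lemma}

\begin{proof}
For $y\ge x$ and $v\ge x$ we have $1\ge P_v(Y\ge y)\ge e^{\Lambda(y;v,x)}P_x(Y\ge y)$. Hence $P_x(Y\ge y)\le e^{-D(y,x)}$. In the same way $P_x(Y\le y)\le e^{-D(y,x)}$ for $y\le x$. Since $D(\cdot,x)$ is monotone on each side of $x$, it follows that $P_x\{D(Y,x)>t\}\le2e^{-t}$, which gives the first claim. For $z=x+b(y-x)$, Taylor's formula gives
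\[
F(z)-F(x)-F'(x)(z-x)\le D(z,x)\le D(y,x).
\]
Taking expectations proves the second claim.
\end{proof}

Put $m(r)=B(\eta(x)-r)$. Then
\begin{equation}\label{eq:laplace}
\E_xe^{-sY}=\exp\Big\{-\int_0^sm(r)\,dr\Big\},\qquad m'=-V(m),\quad m(0)=x .
\end{equation}
Let $L_\tau(s)=\E e^{-sG_\tau}$, which equals $(1+\tau s)^{-1/\tau}$ for $0<\tau<\infty$.

\begin{lemma}\label{lem:compare}
Let $0<\tau<\infty$ and $x_0>0$.
\begin{enumerate}
\item[(a)] If $V(u)\ge\tau u^2$ for $u\ge x_0$, then $\E_xe^{-sY}\ge e^{-sx_0}L_\tau(sx)$ for all $x>0$ and $s\ge0$.
\item[(b)] If $V(u)\le\tau u^2$ for $u\ge x_0$, then $\E_xe^{-sY}\le L_\tau(sx)$ whenever $s\ge0$ and $1+\tau sx\le x/x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $m$ is decreasing and $(1/m)'=V(m)/m^2$. In case (a) this gives $m(r)\le x_0+x/(1+\tau xr)$ for all $r$. In case (b) it gives $m(r)\ge x/(1+\tau xr)$ as long as the right side is at least $x_0$. Insert these bounds in (\ref{eq:laplace}).
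\end{proof}

Finally, Frullani's formula $\log z=\int_0^\infty(e^{-s}-e^{-sz})\,ds/s$ yields
\begin{equation}\label{eq:frullani}
\gamma(\tau)=\int_0^\infty\{e^{-s}-e^{-\alpha s}L_\tau(\beta s)\}\,\frac{ds}{s}.
\end{equation}
For $s>0$, $L_\tau(s)$ is continuous and strictly increasing in $\tau\in[0,\infty]$. By monotone convergence, $\gamma$ is continuous and strictly decreasing. It is continuously differentiable on $(0,\infty)$, because $\partial L_\tau(s)/\partial\tau$ is $O(s^2)$ at $0$ and $O(s^{-1/\tau}\log s)$ at infinity, locally uniformly in $\tau$.

\setcounter{section}{2}\setcounter{equation}{0}
\section*{Appendix B. Proofs}

The letters $c$ and $C$ denote positive constants whose values may change from line to line.

\subsection*{B.1. Auxiliary results}

Under (C1) the kernel $Q$ is weak Feller. Indeed, $x\mapsto g(x,y)$ is continuous, and $x\mapsto P_x$ is continuous in total variation by Scheff\'e's lemma. Hence every weak limit point of the averages $n^{-1}\sum_{t<n}Q^t(x,\cdot)$ is invariant. The next two lemmas are standard.

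\begin{lemma}\label{lem:foster}
Assume (C1). Let $f,\omega\ge0$ be finite, with $Qf\le f-\omega+C$ and $\omega(x)\to\infty$ as $x\to\infty$. Then an invariant probability exists, and every invariant probability $\pi$ satisfies $\int\omega\,d\pi\le C$.
\end{lemma}

\begin{proof}
Iteration gives $n^{-1}\sum_{t<n}Q^t\omega\le C+f/n$, so the averages are tight. If $\pi$ is invariant, then $\int(\omega\wedge M)\,d\pi\le\int\min(M,C+f/n)\,d\pi$. Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{lemma}\label{lem:cob}
If the real random variables $Z,Z'$ have the same law and $\E(Z'-Z)^+<\infty$, then $Z'-Z$ is integrable with mean zero.
\end{lemma}

\begin{proof}
Truncate both variables to $[-M,M]$. The positive and negative parts of the resulting difference have equal means, and they increase to $(Z'-Z)^+$ and $(Z'-Z)^-$ as $M\to\infty$.
\end{proof}

Define the convex nondecreasing function $\Psi(y)=\int_0^y\{\eta(u)-\eta(x_*)\}^+du$.

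\begin{lemma}\label{lem:drift}
Assume (C2) and $\gamma(\utau)<0$. There are a nondecreasing function $W\ge1$ and constants $q\in(0,1)$ and $\rho<1$ such that $QW\le\rho W+C$ and $W(x)\ge cx^q$. If $\alpha+\beta<1$, then $W$ can be chosen so that, in addition,
\begin{equation}\label{eq:W}
x+x\Psi'(x)\le CW(x),\qquad\Psi'(x+K)\le C_KW(x)\quad\text{for every }K>0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\alpha+\beta<1$. Choose $\lambda>1$ with $\rho=\alpha+\lambda\beta<1$, and put $W(x)=1+\Psi(\lambda x)$. By monotonicity and convexity,
\[
\Psi(\lambda g(x,y))\le\alpha\Psi(\lambda x)+\lambda\beta\Psi(y)+(1-\rho)\Psi\big(\lambda\delta/(1-\rho)\big).
\]
Lemma \ref{lem:dev} gives $\E_x\Psi(Y)\le\Psi(x)+2\le\Psi(\lambda x)+2$, so $QW\le\rho W+C$. Convexity also gives $W(x)\ge cx$ and $(\lambda-\lambda')x\Psi'(\lambda'x)\le\Psi(\lambda x)$ for $1\le\lambda'<\lambda$. These imply (\ref{eq:W}).

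Suppose now that $\alpha+\beta\ge1$. Then $\utau>0$, and by continuity there is $\tau\in(0,\utau)$ with $\gamma(\tau)<0$. Choose $x_0$ as in Lemma \ref{lem:compare}(a), and choose $q\in(0,1)$ so small that $\rho=\E(\alpha+\beta G_\tau)^q<1$. Since $z^q=c_q\int_0^\infty(1-e^{-sz})s^{-1-q}ds$ with $c_q>0$, that lemma gives
\[
\E_x(\delta+\alpha x+\beta Y)^q\le\E\{\delta+\beta x_0+x(\alpha+\beta G_\tau)\}^q\le C+\rho x^q .
\]
Take $W(x)=1+x^q$.
\end{proof}

\begin{lemma}\label{lem:unit}
Assume (C1), and (C2) with $\alpha+\beta=1$. For $k\ge0$ let $v_k$ be the minimum of $4^k$ and of the values of $V$ on $[2^{k-2},2^k]$. Suppose that $0<\omega_k\uparrow\infty$ and $\sum_k2^k\omega_k/v_k<\infty$. Put $\omega(x)=\omega_k$ for $2^{k-1}<x\le2^k$, and $\omega(x)=0$ for $x\le1/2$. Then an invariant probability exists, and $\omega$ is integrable under every invariant probability.
\end{lemma}

\begin{proof}
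Let
\[
f(x)=\sum_{j\ge0}\frac{4^j\omega_j}{v_j}\big(1-e^{-x/2^j}\big),
\]
which is finite and increasing. Put $Z=\alpha x+\beta Y$. By (\ref{eq:laplace}),
\[
\Delta(s):=\E_xe^{-sZ}-e^{-sx}=e^{-sx}\Big[\exp\Big\{\int_0^{\beta s}(x-m(r))\,dr\Big\}-1\Big]\ge0 .
\]
For $s\le1$ we have $\E_xe^{-s(Z+\delta)}-e^{-sx}\ge e^{-\delta}\Delta(s)-s\delta$. Hence
\[
f(x)-Qf(x)\ge e^{-\delta}\sum_j\frac{4^j\omega_j}{v_j}\Delta(2^{-j})-\delta\sum_j\frac{2^j\omega_j}{v_j}.
\]
Let $2^{k-1}<x\le2^k$ and $s=2^{-k}$. As long as $m(r)\ge x/2$ we have $m'(r)\le-v_k$. For $r\le s$ we also have $rv_k\le2^k<2x$. Therefore $x-m(r)\ge\min(rv_k,x/2)\ge rv_k/4$ for $r\le s$, and so $\Delta(s)\ge e^{-1}\beta^2s^2v_k/8$. Keeping only the term $j=k$ in the first sum, we get $f-Qf\ge c\,\omega-C$. Now apply Lemma \ref{lem:foster}.
\end{proof}

\begin{lemma}\label{lem:log}
In the linear model let $\zeta=\log(X_2/X_1)$. Suppose that $\limsup V(x)/x^2\le\tau$ with $0<\tau<\infty$, and put $\tau_x=\max\{\tau,\sup_{u\ge\sqrt x}V(u)/u^2\}$. Then $\E_x\zeta\ge\gamma(\tau_x)-O(x^{-1/(3\tau)})$ as $x\to\infty$.
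\end{lemma}

\begin{proof}
Let $s_x=(\sqrt x-1)/(\beta\tau_x)$. Lemma \ref{lem:compare}(b) with $x_0=\sqrt x$ gives $\E_xe^{-s\beta Y/x}\le L_{\tau_x}(\beta s)$ for $s\le s_x$. For $s>s_x$ the left side is at most $L_{\tau_x}(\beta s_x)=x^{-1/(2\tau_x)}$. By Frullani's formula and (\ref{eq:frullani}),
\[
\E_x\zeta=\int_0^\infty\big\{e^{-s}-e^{-s\delta/x-\alpha s}\,\E_xe^{-s\beta Y/x}\big\}\frac{ds}{s}
\ge\gamma(\tau_x)-x^{-1/(2\tau_x)}\int_{s_x}^\infty e^{-s\delta/x}\frac{ds}{s}.
\]
The last integral is $O(\log x)$, and $\tau_x\to\tau$.
\end{proof}

\subsection*{B.2. Proof of Theorem \ref{thm:region}}

(a) This follows from Lemmas \ref{lem:drift} and \ref{lem:foster}, with $f=W$ and $\omega=(1-\rho)W$.

(b) Suppose that $\alpha+\beta\ge1$ and that there is a stationary solution. Put $Z=X_1+(1-\alpha)(Y_1-X_1)$, so that $X_2\ge Z+\delta$. For $M>\delta$ let
\[
f(z)=\int_0^z\{\eta(M)-\eta(u\vee\delta)\}^+du .
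\]
This function is bounded, nondecreasing and concave, and $-f''\le1/V$. Lemma \ref{lem:dev} applied to $-f$ gives $\E f(Z)\ge\E f(X_1)-2$. By concavity, $f(X_2)\ge f(Z)+\delta f'(Z+\delta)$. Since $\E f(X_2)=\E f(X_1)$, we obtain
\[
\E\{\eta(M)-\eta(Z+\delta)\}^+\le2/\delta\qquad\text{for all }M>\delta .
\]
Letting $M\to\infty$ shows that $\eta_+<\infty$. By (\ref{eq:int}), this proves (b).

(c) Under (V), the ratio of any two values of $V$ on $[2^{k-2},2^k]$ is bounded uniformly in $k$. Hence $\sum_k2^k/v_k\le2+C\int_{1/2}^\infty du/V(u)<\infty$. We can then choose $\omega_k\uparrow\infty$ with $\sum_k2^k\omega_k/v_k<\infty$, and Lemma \ref{lem:unit} applies.

(d) Here $\tau_x=\tau+o(1/\log x)$. Since $\gamma$ is differentiable and $\gamma(\tau)\ge0$, Lemma \ref{lem:log} gives $\E_x\zeta\ge-o(1/\log x)$. Moreover $\gamma(0)>\gamma(\tau)\ge0$, so $\alpha+\beta>1$. Given $X_1=x$ large, $X_2/x$ has mean at least $\alpha+\beta$ and a bounded second moment. By the Paley--Zygmund inequality it exceeds $(1+\alpha+\beta)/2$ with probability bounded away from zero. Thus there are $c,K>0$ such that
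\begin{equation}\label{eq:lamperti}
\E_x(\zeta^+)^2\ge c\quad\text{and}\quad2\log x\cdot\E_x\zeta\ge-c/2\qquad\text{whenever }\log x>K .
\end{equation}
Also $\E_x\zeta^+\le1+\alpha+\beta$ for all $x\ge\delta$, so $\E_x|\zeta|$ is bounded for $\log x>K$.

Suppose that there is a stationary solution, and put $U_t=\log X_t$. Let $f_M$ be a convex function with $f_M'(u)=2\min\{(u-K)^+,M\}$, and write
\[
f_M(U_2)-f_M(U_1)=f_M'(U_1)\zeta+R_M,\qquad R_M\ge0 .
\]
The left side is at most $2M\zeta^+$, so it has mean zero by Lemma \ref{lem:cob}. The first term on the right is integrable, and by (\ref{eq:lamperti}) its mean is at least $-(c/2)P(U_1>K)$. Hence $\E R_M\le(c/2)P(U_1>K)$. On the other hand, $\liminf_{M\to\infty}R_M\ge(\zeta^+)^2\one\{U_1>K\}$. Fatou's lemma and (\ref{eq:lamperti}) now force $P(U_1>K)=0$. This is impossible, because $X_1\ge\beta Y_0$ and $\mu$ has unbounded support. \qed

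\subsection*{B.3. Proof of Theorem \ref{thm:mixing}}

\emph{Existence.} Let $\bar\pi$ be an invariant law of the linear model; it has unbounded support. Drive model (\ref{eq:model}) and the linear model $\{\bar X_t\}$ by the same uniform variables through their quantile functions. By stochastic monotonicity and (C2), $X_1\le\bar X_1$ implies $X_t\le\bar X_t$ for all $t$. Taking $X_1=x$ and drawing $\bar X_1$ from $\bar\pi$ conditioned on $[x,\infty)$, we get
\begin{equation}\label{eq:tight}
\sup_tP(X_t>K\,|\,X_1=x)\le\bar\pi(K,\infty)/\bar\pi[x,\infty).
\end{equation}
The chain is therefore tight, and it has an invariant law $\pi$.

\medskip
\emph{The effect of the initial value.} Let $x,x'\in[x_*,K]$ and $X_1=x$. Put $X_1'=x'$ and $X_{t+1}'=g(X_t',Y_t)$, with the same observations, and let $\Lambda_t=\Lambda(Y_t;X_t',X_t)$. We claim that
\begin{equation}\label{eq:forget}
\E_x|\Lambda_t|\le C_Ka^{t/2}.
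\end{equation}
By (C1), $|X_t-X_t'|\le a^{t-1}K$, so
\[
k_t:=\E_xD(X_t,X_t')\le a^{t-1}K\,\E_x\Psi'(X_t+K).
\]
If $\eta_+<\infty$, then $\Psi'$ is bounded. If $\eta_+=\infty$, then $\alpha+\beta<1$ by Theorem \ref{thm:region}(b), and the last expectation is bounded in $t$ and $x\le K$ by Lemma \ref{lem:drift}. In both cases $k_t\le C_Ka^t$. By Pinsker's and Jensen's inequalities,
\[
\E_x\Lambda_t^+\le\E_x(e^{\Lambda_t}-1)^+=\E_x\|P_{X_t}-P_{X_t'}\|\le\sqrt{k_t}.
\]
Since $\E_x\Lambda_t=-k_t$, we have $\E_x|\Lambda_t|\le k_t+2\sqrt{k_t}$, which proves (\ref{eq:forget}).

\medskip
\emph{Coupling.} As in \citet{DN}, run two copies $(X_t,Y_t)$ and $(X_t',Y_t')$ of the model from $x$ and $x'$, and couple $Y_t$ and $Y_t'$ maximally at each step. Then $(X_t,X_t')$ is a Markov chain. Let $T$ be the first time with $Y_t\ne Y_t'$, and let $N$ be the supremum of such times, with $N=0$ if there are none. On $\{T>n\}$, the common path $(Y_1,\ldots,Y_n)$ has density $\exp(-\sum_{t\le n}\Lambda_t^-)$ with respect to its law under the model started at $x$. By Jensen's inequality and (\ref{eq:forget}), for $x,x'\le K$,
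\begin{equation}\label{eq:trial}
P(T=\infty)\ge\exp\Big(-\sum_t\E_x\Lambda_t^-\Big)\ge\epsilon_K>0,\qquad P(T=t)\le\E_x\Lambda_t^-\le C_Ka^{t/2}.
\end{equation}

(a) Whenever $X_t\vee X_t'\le K$, the conditional probability of $\{N<\infty\}$ given the past is at least $\epsilon_K$. By L\'evy's zero--one law, $N<\infty$ almost surely on the event that $X_t\vee X_t'\le K$ infinitely often. By (\ref{eq:tight}), the probability of this event tends to $1$ as $K\to\infty$. So $N<\infty$ almost surely for all $x,x'$, and then $X_t-X_t'\to0$ by (C1). Starting the two copies from two invariant laws shows that these laws coincide. Given $\F_0$, the law of the future depends only on $X_1$, and hence
\begin{equation}\label{eq:beta}
\beta_Y(n)\le\iint P(N\ge n\,|\,X_1=x,X_1'=x')\,\pi(dx)\pi(dx')\longrightarrow0 .
\end{equation}
In the stationary solution, the recursion started from $x_*$ at time $t-k$ differs from $X_t$ by at most $a^kX_{t-k}$, which tends to zero in probability. Thus $X_t$ is a function of the past observations, and ergodicity follows from that of $\{Y_t\}$.

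(b) By Lemmas \ref{lem:foster} and \ref{lem:drift}, $W$ is $\pi$-integrable, so $\E Y_t^q\le\E X_t^q<\infty$. For the rate we use a renewal argument, in the spirit of the weak Harris theorem of \citet{HMS}. The point is that a coupling trial is abandoned only when it fails, and that failures occur early.

Let $\bar W(x,x')=W(x)+W(x')$ and $\rho_1\in(\rho,1)$. For $K$ large, the coupled kernel contracts $\bar W$ by the factor $\rho_1$ outside $H=[x_*,K]^2$. Let $\sigma\ge0$ be the number of steps needed to reach $H$. The usual supermartingale argument gives $\E\rho_1^{-\sigma}\le\bar W(x,x')$.

Start a trial at a point of $H$. It succeeds if $T=\infty$. If it fails, let $\ell$ be its length, that is, $T$ plus the number of steps needed to reach $H$ from $(X_{T+1},X_{T+1}')$. Choose $r_0>1$ with $r_0\le\rho_1^{-1/2}$ and $r_0a^{1/4}<1$. The drift inequality bounds $\E\bar W(X_t,X_t')$ uniformly in $t$ and over starting points in $H$. By the Markov property, the Jensen and Cauchy--Schwarz inequalities and (\ref{eq:trial}),
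\[
\E(r_0^\ell;T<\infty)\le\sum_tr_0^t\,\E\{\bar W(X_{t+1},X_{t+1}')^{1/2};T=t\}\le C\sum_tr_0^ta^{t/4}=:C_0<\infty .
\]
For $r=r_0^\kappa$ with $\kappa\in(0,1)$ we have $r^\ell\le1-\kappa+\kappa r_0^\ell$. Hence, for $\kappa$ small and uniformly on $H$,
\[
\E(r^\ell;T<\infty)\le1-\epsilon_K+\kappa C_0\le1-\epsilon_K/2 .
\]
Now $N$ is at most $\sigma$ plus the total length of the failed trials. Summing over the number of failures gives $\E r^N\le2\bar W(x,x')/\epsilon_K$. By (\ref{eq:beta}), $\beta_Y(n)\le Cr^{-n}$.

(c) We have $\E X_t=\infty$, since a finite mean would satisfy $\E X_t=\delta+\E X_t$. As $x\to\infty$, $\E_x\zeta^+\le(\delta+\sqrt{V(x)})/x\to0$. Lemma \ref{lem:log} with $\tau$ arbitrarily small gives $\liminf\E_x\zeta\ge\gamma(0)=0$. Therefore $\E_x\zeta^-\to0$.

Fix $\epsilon>0$. Choose $K$ so that $P(Y_t\ge K/2)\le1/4$ under the stationary law, and so that $\E_x\zeta^-\le\epsilon$ and $P_x(Y<K/2)\le1/4$ for $x\ge K$. The last bound is available by Chebyshev's inequality. If $X_1\ge Ke^{4\epsilon n}$, then the chain can fall below $K$ by time $n$ only if the negative increments of $\log X_t$ before that fall add up to more than $4\epsilon n$. By Markov's inequality this has conditional probability at most $1/4$. So $P(Y_n\ge K/2|X_1)\ge1/2$ on this event. Since $X_1$ is a function of $Y_0,Y_{-1},\ldots$, it follows that
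\[
\beta_Y(n)\ge\tfrac14P(X_1\ge Ke^{4\epsilon n}).
\]
If $\beta_Y(n)\le C\rho^n$, then choosing $\epsilon$ with $\rho e^{4\epsilon}<1$ gives $\E X_1<\infty$, a contradiction. \qed

\subsection*{B.4. Proof of Theorem \ref{thm:consistency}}

We first construct $X_t(\theta)$. By (C2) and $\E(Y_t/X_t)=1$, the increment $\log X_{t+1}-\log X_t$ has an integrable positive part. Lemma \ref{lem:cob} and the ergodic theorem give $\log X_{-k}=o(k)$ almost surely. By the Borel--Cantelli lemma, $Y_{-k}\le kX_{-k}$ for all large $k$. Hence $\sum_ka^kY_{t-k}<\infty$ almost surely. By (A1), the recursions started from $x_*$ at times $t-k$ and $t-k-1$ differ at time $t$ by at most $Ca^k(1+Y_{t-k-1})$. They therefore converge, uniformly on $\Theta$, to a limit $X_t(\theta)$ that is continuous in $\theta$. We have $X_t(\theta_0)=X_t$, and $\sup_\theta|\tilde X_t(\theta)-X_t(\theta)|\to0$ almost surely by (C1).

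Up to a term free of $\theta$, the log-likelihood is
\[
M_n(\theta)=\sum_{t=1}^n\Lambda(Y_t;\tilde X_t(\theta),X_t).
\]
By (\ref{eq:forget}), applied conditionally on $X_1$, $M_n(\theta_0)$ converges almost surely to a finite limit.

For $\theta\ne\theta_0$ and $\epsilon>0$, let $\Lambda_t^\epsilon(\theta)$ be the supremum of $\Lambda(Y_t;v,X_t)$ over all $v\in S$ such that $|v-X_t(\theta')|\le\epsilon$ for some $\theta'\in\Theta$ with $|\theta'-\theta|\le\epsilon$. Then $\Lambda_t^\epsilon(\theta)\le D(Y_t,X_t)$, which is integrable by Lemma \ref{lem:dev}. By monotone convergence and (A3),
\[
\lim_{\epsilon\downarrow0}\E\Lambda_t^\epsilon(\theta)=\E\Lambda(Y_t;X_t(\theta),X_t)=-\E D(X_t,X_t(\theta))\in[-\infty,0).
\]
Fix $\epsilon$ with $\E\Lambda_t^\epsilon(\theta)<0$. For all large $t$, the $t$th term of $M_n(\theta')$ is at most $\Lambda_t^\epsilon(\theta)$, simultaneously for all $|\theta'-\theta|\le\epsilon$. The finitely many earlier terms are bounded by $D(Y_t,X_t)$. By the ergodic theorem, the supremum of $M_n$ over this ball tends to $-\infty$ almost surely. The complement in $\Theta$ of any open neighborhood of $\theta_0$ is covered by finitely many such balls. Since $M_n(\hat\theta_n)\ge M_n(\theta_0)$, the estimator eventually lies in that neighborhood. \qed

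\subsection*{B.5. Proof of Theorem \ref{thm:normal}}

\emph{Consistency and identifiability.} Condition (A1) is clear, and (A2) follows from Theorem \ref{thm:region}(a) or (c). Suppose that
\begin{equation}\label{eq:ident}
u_1+u_2X_t+\sum_ku_{k+2}\phi_k(Y_t)=0\quad\text{almost surely}.
\end{equation}
Given $\F_{t-1}$, the law of $Y_t$ is equivalent to $\mu$, so linear independence gives $u_{k+2}=0$ for all $k$. The variable $X_t$ is not degenerate, because $\sum_k\beta_{k,0}\phi_k$ is not $\mu$-almost everywhere constant. Hence $u=0$.

If $X_t(\theta)=X_t$ almost surely, then by stationarity and the recursion, (\ref{eq:ident}) holds with $u=\theta-\theta_0$. This proves (A3), and Theorem \ref{thm:consistency} applies. If $u^\top\dot X_t=0$ almost surely, then (\ref{eq:ident}) follows from
\[
\dot X_{t+1}=(1,X_t,\phi_1(Y_t),\ldots,\phi_d(Y_t))^\top+\alpha_0\dot X_t .
\]
So $\Omega$ is positive definite if it is finite.

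\medskip
\emph{An integrable envelope.} Put $c_t=\delta_0+\sum_k\beta_{k,0}\phi_k(Y_t)$, so that $c_t\le X_{t+1}$ and $X_t=\sum_{j\ge0}\alpha_0^jc_{t-1-j}$. For $1<r<1/\alpha_0$ define
\[
w_j=\frac{\alpha_0^jc_{t-1-j}}{X_t},\qquad R_t=\sum_{j\ge0}w_jr^j\ge1,\qquad J(x)=\frac{x^2}{V(x)} .
\]
We claim that, for $r$ close enough to $1$,
\begin{equation}\label{eq:env}
\E\{J(X_t)R_t\}<\infty .
\end{equation}
In all cases $\E X_t^q<\infty$ for some $q\in(0,1)$. Under (i) this follows from Lemma \ref{lem:drift}. Under (ii) we may assume $p<2$, and Lemma \ref{lem:unit} with $\omega_k=2^{kq}$ gives it for every $q\in(0,p-1)$.

Suppose that $\alpha_0+\beta<1$. By (V), $x/V(x)\le C\{\eta(x)-\eta(x/2)\}\le C\{1+\Psi'(x)\}$ on $S$. Since $\Psi'$ is nondecreasing,
\[
J(X_t)R_t\le C\sum_j(r\alpha_0)^jX_{t-j}\{1+\Psi'(X_t)\}
\le C\sum_j(r\alpha_0)^j\{X_{t-j}+X_{t-j}\Psi'(X_{t-j})+X_t\Psi'(X_t)\}.
\]
The right side is integrable by (\ref{eq:W}).

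In the other cases we use a device from GARCH theory \citep{BHK,FZ04}. Since $w_j\le1$, we have $w_j^b\le w_j\le(\alpha_0^jX_{t-j}/x_*)^q$ for every $b\ge1$. By Minkowski's inequality, $R_t\in L^b$ when $r<\alpha_0^{-q/b}$. Under (i) with $\alpha_0+\beta\ge1$ we have $\utau>0$, so $J$ is bounded on $S$. Under (ii) we have $J(x)\le Cx^{2-p}$ with $2-p<p-1$, so $J(X_t)\in L^{1+\epsilon}$ for some $\epsilon>0$. H\"older's inequality completes the proof of (\ref{eq:env}).

Let $\nu=\sup_Sx|V'(x)|/V(x)$ and $\kappa=1/(\nu+4)$. Let $U\subset\Theta$ be a closed ball around $\theta_0$ on which $r^{-\kappa/2}\le\alpha/\alpha_0\le r^{\kappa/2}$ and the other coordinates are within a factor $2$ of their true values. On $U$, the function $X_t(\theta)$ and its derivatives of orders one and two are bounded by
\[
C\sum_j(1+j)^2\alpha^jc_{t-1-j}\le CX_t\sum_jw_jr^{\kappa j}\le CX_tR_t^\kappa ,
\]
while $X_t(\theta)\ge\frac12X_t\sum_jw_jr^{-\kappa j}\ge\frac12X_tR_t^{-\kappa}$. The last step in each chain is Jensen's inequality. By (V), it follows that $1/V(X_t(\theta))\le CR_t^{\nu\kappa}/V(X_t)$.

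Let $\ell_t(\theta)=\log p(Y_t|\eta(X_t(\theta)))$. With $X$, its derivatives $\dot X$ and $\ddot X$, and $V=V(X)$ all evaluated at $\theta$,
\[
\frac{\partial\ell_t}{\partial\theta}=\frac{(Y_t-X)\dot X}{V},\qquad
\frac{\partial^2\ell_t}{\partial\theta\,\partial\theta^\top}=-\frac{\dot X\dot X^\top}{V}+(Y_t-X)\Big(\frac{\ddot X}{V}-\frac{V'\dot X\dot X^\top}{V^2}\Big).
\]
The bounds above show that the Hessian is at most $C(1+Y_t/X_t)J(X_t)R_t$ in norm on $U$. This is integrable, by (\ref{eq:env}) and $\E(Y_t/X_t|\F_{t-1})=1$. The same bounds show that $\Omega$ is finite. At $\theta_0$ the Hessian has mean $-\Omega$, and the scores are stationary ergodic martingale differences with covariance $\Omega$.

\medskip
\emph{Conclusion.} Let $l_n=\sum_{t\le n}\ell_t$. We have $\tilde X_t(\theta)-X_t(\theta)=\alpha^{t-1}\{\tilde x-X_1(\theta)\}$. Almost surely, this difference and its gradient decay geometrically, uniformly on $U$. By (V), the partial derivatives of $(y-x)z/V(x)$ in $x$ and $z$ are bounded by a polynomial in $(x,y,|z|)$ for $x\in S$. The stationary sequences $Y_t$ and $X_tR_t$ have finite moments of order $q$, so they are almost surely $o(e^{\epsilon t})$ for every $\epsilon>0$. The mean value theorem therefore gives
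\[
\sup_n\sup_U\big|\partial\tilde l_n/\partial\theta-\partial l_n/\partial\theta\big|<\infty\quad\text{almost surely}.
\]
For large $n$, $\hat\theta_n$ is interior to $U$, so $\partial l_n(\hat\theta_n)/\partial\theta=O(1)$. Expanding around $\theta_0$ and applying the uniform ergodic theorem to the Hessian, we obtain
\[
\{\Omega+o(1)\}\sqrt n(\hat\theta_n-\theta_0)=n^{-1/2}\,\partial l_n(\theta_0)/\partial\theta+o(1)\quad\text{almost surely}.
\]
The right side converges in law to $N(0,\Omega)$, by the central limit theorem for square integrable stationary ergodic martingale differences \citep{Billingsley}.

\medskip
\emph{Sharpness.} In the linear model $X_t=(\delta_0,0,\beta_0)\dot X_t$, so a finite $\Omega$ implies $\E J(X_t)<\infty$. If $V(x)=O(x^{3/2})$, then $V(x)/x\le CJ(x)$ on $S$, and hence $\E\{V(X_t)/X_t\}<\infty$. Let $\alpha_0+\beta_0=1$ and $Z=X_2-\delta_0$. Given $X_1$, the variable $Z$ has mean $X_1$ and variance at most $V(X_1)$, and $Z\ge\alpha_0X_1$. By stationarity and Taylor's formula,
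\[
e^{s\delta_0}\,\E e^{-sX_1}=\E e^{-sZ}\le\E e^{-sX_1}+\tfrac12s^2\,\E\{V(X_1)e^{-s\alpha_0X_1}\}.
\]
Thus $2\delta_0\E e^{-sX_1}\le\E\{sV(X_1)e^{-s\alpha_0X_1}\}$. As $s\downarrow0$, the left side tends to $2\delta_0$. The right side tends to $0$ by dominated convergence, because $se^{-s\alpha_0x}\le1/(\alpha_0x)$. This is a contradiction. \qed

\subsection*{B.6. Proof of Example \ref{ex:lacunary}}

For $j\ge1$ we have $p(y_{j+1}|\eta)h_{j+1}/\{p(y_j|\eta)h_j\}=\exp\{2^j(\eta+1/j)\}$. Hence $\eta_+=0$ and $A(\eta)\to\infty$ as $\eta\uparrow0$, so the range of $B$ is $(0,\infty)$.

Let $k\ge2$ and $\eta_k=-1/(k-\frac12)$. Then $\eta_k+1/j\ge1/(2k^2)$ for $j<k$, and $\eta_k+1/j\le-1/(2k^2)$ for $j\ge k$. Under $\eta_k$, each point below $y_k$ therefore has probability at most $C\exp(-2^{k-2}/k^2)$, and for $j\ge k$ the point $y_{j+1}$ has probability at most $\exp(-2^{j-1}/k^2)$. So the mean $\epsilon_k$ of $|Y-y_k|$ under $\eta_k$ satisfies $\sum_k2^k\epsilon_k<\infty$.

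For large $k$ we have $1+y_k\le B(\eta_{k+1})\le1+y_{k+1}$, and we use stochastic monotonicity twice. If $Y_t>y_k$, then $Y_{t+1}\le y_k$ has conditional probability at most $\epsilon_{k+1}$. If $Y_t=y_k$, then conditionally
\[
1=\E(Y_{t+1}-y_k)\le2^kP(Y_{t+1}>y_k)+\epsilon_{k+1},
\]
so $Y_{t+1}>y_k$ has conditional probability at least $2^{-k-1}$. In a stationary solution, upward and downward crossings of a level are equally likely. Hence $P(Y_t=y_k)\le2^{k+1}\epsilon_{k+1}P(Y_t>y_k)$. Summing over $k\ge K$, with $K$ large, gives $P(Y_t\ge y_K)\le\frac12P(Y_t\ge y_K)$. This is impossible, because every $y_k$ has positive probability. \qed

\end{document}
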